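\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\p}{\partial}
\newcommand{\z}{\zeta}
\newcommand{\ub}{u^{\mathrm{BS}}}

\title{A short proof of the exact Taylor formula\\ of the implied volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a locally elliptic diffusion model, Pagliarani and Pascucci estimated the error of an $N$-th order expansion of the implied volatility, together with its derivatives in strike and maturity, and deduced an exact Taylor formula near expiry and at the money. We give a short proof of these results, with the same rates and the same uniformity in the size of the coefficients. The local density is compared with its expansion through a single Duhamel identity, and the Black--Scholes formula is inverted after a rescaling that makes it smooth at expiry. We also identify the time regularity that the error bound needs when two or more maturity derivatives are taken, and show that the Taylor formula does not need it.
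\end{abstract}

\section{Introduction}

This note offers a new proof rather than a new formula. Let $\sigma(t,x;T,k)$ be the implied volatility (IV) of a Call with maturity $T$ and log-strike $k$, when the log-price at time $t$ is $x$. \citet{PP}, henceforth PP, showed that $\sigma$ has an exact Taylor formula at $(T,k)=(t,x)$ inside every parabola $|k-x|\le\lambda\sqrt{T-t}$. They require the model to be an elliptic diffusion only near its initial state, which allows for degenerate models such as CEV and Heston. We work in the same generality.

Short-maturity limits of the IV were obtained by \citet{BBF02,BBF04} from a quasilinear PDE, and at-the-money limits of its derivatives were studied by \citet{Durrleman}. \citet{BG} treated derivatives of low order in dimension one by Malliavin calculus, and \citet{Fukasawa} recently proved the one-half rule for the skew in local volatility models without uniform ellipticity. The approximation $\bar\sigma_N$ considered by PP is due to \citet{LPP15,LPP17}; a related expansion of the heat kernel is in \citet{CCMN}. We know of no proof of the full result other than the original one.

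The main theorem of PP (Theorem 5.1; numbering refers to the arXiv version) states that, in the parabola,
\begin{equation}\label{intro1}
\p_T^q\p_k^m(\sigma-\bar\sigma_N)=O\big((T-t)^{\frac{N+1-m-2q}{2}}\big),\qquad 2q+m\le N,
\end{equation}
with explicit dependence on the size $M$ of the coefficients. Its corollary states that the derivatives $\p_T^q\p_k^m\sigma$ have limits $c_{q,m}$ at the vertex, and that
\begin{equation}\label{intro2}
\sigma(t,x;T,k)=\sum_{2q+m\le N}\frac{c_{q,m}}{q!\,m!}(T-t)^q(k-x)^m+o\big((T-t)^{\frac N2}+|k-x|^N\big).
\end{equation}
We prove both. Two points in the hypotheses of PP have to be made precise. First, if $q\ge2$ and the coefficients depend on time, their proof of \eqref{intro1} uses mixed derivatives of the coefficients that are not among those assumed. We state this condition as \eqref{H}, and Appendix \ref{app:ex} shows that \eqref{intro1} can fail without it. The existence of the limits and formula \eqref{intro2} are proved without \eqref{H}. Second, their tail condition must be read as a bound on the derivatives of the whole tail of the price (Remark \ref{rem:hyp}).

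The proof has four steps.
\begin{enumerate}
\item We fix the initial state and work in the forward variables. Dynkin's formula with a cut-off gives one identity, \eqref{duhamel}, which yields the existence, the regularity and the expansion of the local density. Maturity derivatives are then read off the forward equation.
\item The tail of the price is controlled by stopping at an exit time.
\item In parabolic variables the Black--Scholes function has a smooth inverse up to expiry. Hence price estimates become IV estimates by the chain rule.
\item A triangular linear system shows that, for a suitable expansion of the generator, all terms of the IV expansion are polynomials. This gives the limits.
\end{enumerate}
Apart from basic stochastic calculus, the only result we import is the classical Gaussian bound for fundamental solutions, Lemma \ref{lem:gauss}. We do not need the backward equation for the local density, the theorems of H\"ormander and Moser, barriers and Poisson kernels, or the inductive estimates on Black--Scholes sensitivities and Bell polynomials used in PP.

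Several ingredients come from earlier work. Dynkin's formula for local diffusions is in PP and in \citet{LanPP}, and the commutation rule \eqref{comm} is that of \citet{LPP15,LPP17}. Localizing a heat kernel by a cut-off is a standard device. Splitting a time integral and differentiating along the diagonal is familiar from \citet{KM}. A rescaled Black--Scholes function is used in \citet{EFGR}. The last step relies on the equation of \citet{BBF04}; formal series solutions of such equations appear in \citet{MS}.

Section \ref{sec:model} contains the assumptions and Section \ref{sec:exp} the expansions. Prices are estimated in Section \ref{sec:price}, and the main theorem is stated and proved in Section \ref{sec:iv}. The two appendices contain the algebraic step and the example.

\section{Local diffusions and standing assumptions}\label{sec:model}

Fix $T_0>0$ and integers $N\ge2$ and $0\le\hat N\le N$. Let $Z=(S,Y)$ be a continuous Markov process on $[0,T_0]$, with values in $\R_{\ge0}\times\R^{d-1}$ and transition function $\bar p$, such that $S$ is a martingale. Put $X=(\log S,Y)$. Fix $z_0=(x_0,y_0)\in\R\times\R^{d-1}$ and $0<r\le\infty$, and set
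\[
Q_\rho=\{(x,y):|x-x_0|<\rho,\ |y-y_0|<\rho\},\qquad D=\{(e^x,y):(x,y)\in Q_r\}.
\]

\begin{assumption}\label{ass:diff}
$Z$ is a Feller local diffusion on $D$. That is, for every $t<T_0$, $\eta>0$ and compact $H\subset D$, as $\ell\to0^+$,
\begin{equation}\label{ld1}
\bar p\big(t,z;t+\ell,H\cap\{|\z-z|>\eta\}\big)=o(\ell)
\end{equation}
uniformly in $z\in\R_{\ge0}\times\R^{d-1}$, and
\begin{equation}\label{ld2}
\begin{gathered}
\bar p\big(t,z;t+\ell,\{|\z-z|>\eta\}\big)=o(\ell),\qquad
\int_{|\z-z|<\eta}(\z_i-z_i)\,\bar p(t,z;t+\ell,d\z)=\ell\,\bar a_i(t,z)+o(\ell),\\
\int_{|\z-z|<\eta}(\z_i-z_i)(\z_j-z_j)\,\bar p(t,z;t+\ell,d\z)=\ell\,\bar a_{ij}(t,z)+o(\ell)
\end{gathered}
\end{equation}
uniformly in $z\in H$. Moreover, $(t,z)\mapsto\int\phi(\z)\,\bar p(t,z;T,d\z)$ is continuous on $[0,T[\times D$ for every $T<T_0$ and every continuous $\phi$ with compact support.
\end{assumption}

Let $\bar\A=\frac12\sum\bar a_{ij}\p_{ij}+\sum\bar a_i\p_i$, and let
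\begin{equation}\label{A}
\A=\frac12\sum_{i,j=1}^d a_{ij}(t,z)\p_{ij}+\sum_{i=1}^d a_i(t,z)\p_i=\sum_{1\le|\alpha|\le2}a_\alpha(t,z)\p^\alpha
\end{equation}
be the same operator in the logarithmic variables $z=(x,y)\in Q_r$.

\begin{assumption}\label{ass:ell}
There are $0<M\le M_0$ and $\varepsilon\in]0,1[$ such that $\A$ extends to an operator on $[0,T_0[\times\R^d$, still denoted by $\A$, with $\varepsilon MI\le(a_{ij})\le MI$. The derivatives $\p_t^j\p_z^\beta$ of its coefficients with $2j+|\beta|\le N+1$ are continuous and bounded by $M$.
\end{assumption}

We write $P_{t,z}$ and $E_{t,z}$ for probability and expectation given $X_t=z$. The Call price and the Black--Scholes price are
\[
u(t,z;T,k)=E_{t,z}\big[(S_T-e^k)^+\big],\qquad
\ub(\sigma;\tau,x,k)=e^x\mathcal N(d_+)-e^k\mathcal N(d_-),
\]
where $d_\pm=(x-k\pm\sigma^2\tau/2)/(\sigma\sqrt\tau)$ and $\mathcal N$ is the standard normal distribution function. The IV $\sigma(t,z;T,k)$ solves $\ub(\sigma;T-t,x,k)=u(t,z;T,k)$. Given $\delta\in]0,1[$, we put $\rho=\delta^2r$ and define the tail of the price by
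\[
W(t,z;T,k)=E_{t,z}\big[(S_T-e^k)^+;\ X_T\notin Q_\rho\big].
\]

\begin{assumption}[only if $d\ge2$ and $r<\infty$]\label{ass:tail}
For $2j+l\le\hat N$, the derivatives $\p_T^j\p_k^lu(t,z_0;T,k)$ exist and are continuous for $t<T<T_0$ and $|k-x_0|<r$. If $\hat N\ge2$, there are also $\delta\in]0,1[$ and $\bar C$ such that, for $2j+l\le\hat N$ and in the sense of distributions in $(T,k)$,
\begin{equation}\label{tail}
|\p_T^j\p_k^lW(t,z;T,k)|\le\bar C,\qquad z\in Q_{\delta\rho},\quad 0\le t<T<T_0,\quad|k-x_0|<\rho .
\end{equation}
\end{assumption}

When this assumption does not provide $\delta$, we take $\delta=\frac12$. If $\hat N\le1$ and $r<\infty$, then \eqref{tail} is automatic, because $0\le W\le e^x$ and $|\p_kW|\le e^k$.

\begin{remark}\label{rem:hyp}
These hypotheses are taken from Assumptions 2.1, 2.5, 4.2 and 4.7 of PP. We omit their limits backward in time and their bound on the derivatives of the local density. In PP the derivative in \eqref{tail} is written as a sum $U_3+U_4$, and the two terms are assumed bounded. When there is no $k$-derivative, that identity requires $U_3$ to contain the whole payoff and not only its strike term. We read their hypothesis accordingly.
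\end{remark}

\begin{lemma}\label{lem:dynkin}
Let $0\le t<T<T_0$ and $z\in Q_r$.
\begin{itemize}
\item[(i)] If $f\in C^{1,2}$ has compact support in $[t,T]\times Q_r$, then $f(s,X_s)-\int_t^s(\p_s+\A)f(s',X_{s'})\,ds'$ is a $P_{t,z}$-martingale on $[t,T]$.
\item[(ii)] Let $\theta$ be the exit time of $X$ from a ball with center $z$, radius $\eta$ and closure in $Q_r$. Then the Markov property holds at $\theta$, and for every $p\ge2$
\[
P_{t,z}(\theta\le T)\le C\eta^{-p}\big(M(T-t)\big)^{p/2},\qquad C=C(p,d,M_0,T_0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We argue in the original variables. Let $H\subset D$ be a compact neighborhood of the spatial support of $f$. For each $s$,
\[
\frac1\ell\Big(\int f(s+\ell,\z)\,\bar p(s,z;s+\ell,d\z)-f(s,z)\Big)\longrightarrow(\p_s+\bar\A)f(s,z)
\]
uniformly in $z$. This follows from \eqref{ld1} outside $H$, and from Taylor's formula and \eqref{ld2} on $H$. Hence $s\mapsto Ef(s,Z_s)$ has right derivative $E(\p_s+\bar\A)f(s,Z_s)$. Both functions are continuous, because the paths are, so the first is a primitive of the second. The Markov property turns this identity into (i).

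(ii) Approximate $\theta$ from above by discrete stopping times. Since $X_\theta\in Q_r$, path continuity and the Feller property carry the Markov property to the limit. Next, put $h^2=M(T-t)$ and $f=(h^2+|\cdot-z|^2)^{p/2}$. Then $|\A f|\le CMh^{-2}f=Cf/(T-t)$. By (i), optional stopping and Gronwall's lemma, $E_{t,z}f(X_{\theta\wedge T})\le Ch^p$. Finally, $f(X_\theta)\ge\eta^p$.
\end{proof}

Apply (i) to a function equal to the price coordinate near $z$, and stop at $\theta$. Since $S$ is a martingale, we obtain $\bar a_1=0$. Equivalently, $a_1=-\frac12a_{11}$ on $Q_r$.

\section{Approximations of prices and implied volatilities}\label{sec:exp}

\begin{notation}\label{not}
We fix $\lambda>0$ and $q,m\in\mathbb N_0$ with $2q+m\le\hat N$. After translating the variables and dividing prices by $e^{x_0}$, we may assume that the initial time is $t=0$ and that $z_0=0$. We omit these two arguments, and set
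\[
h=\sqrt{MT},\qquad g_T(\z)=h^{-d}e^{-c|\z|^2/h^2},\qquad\varphi_k(\z)=(e^{\z_1}-e^k)^+ .
\]
The positive constants $C,c,\tau_0$, including the $c$ in $g_T$, may change from line to line. Unless stated otherwise, they depend only on $r,z_0,d,M_0,\varepsilon,N,T_0,\lambda$ and, if $d,\hat N\ge2$, on $\delta$ and $\bar C$. We often use that $Mh^{-2}=T^{-1}$, that $h\le C$, and that $g_s*g_{T-s}\le Cg_T$.
\end{notation}

\subsection{Price expansion}

We treat two expansions $\A_n=\sum_\alpha a_{\alpha,n}\p^\alpha$, $0\le n\le N$, at the same time:
\[
\text{(S)}\quad a_{\alpha,n}(s,z)=\sum_{|\beta|=n}\frac{\p_z^\beta a_\alpha(s,0)}{\beta!}z^\beta,\qquad\qquad
\text{(P)}\quad a_{\alpha,n}(s,z)=\sum_{2j+|\beta|=n}\frac{\p_s^j\p_z^\beta a_\alpha(0,0)}{j!\,\beta!}s^jz^\beta .
\]
The spatial scheme (S) is the one in PP. When using it with $q\ge2$, we suppose that
\begin{equation}\label{H}
\p_s^j\p_z^\beta a_\alpha\ \text{ is continuous and bounded by $M$ for } j\le q-1,\ |\beta|\le N+1.\tag{H}
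\end{equation}
For $q\le1$, and for time-independent coefficients, \eqref{H} is part of Assumption \ref{ass:ell}. The parabolic scheme (P) needs no further hypothesis, but in that scheme we allow the constants to depend on $M$.

Let $j\le(q-1)^+$. In both schemes, the $j$-th time derivative of the coefficient of $z^\gamma$ in $a_{\alpha,n}(T,z)$ is bounded by $CMT^{-j}h^{n-|\gamma|}$. Moreover, for $n\le N$ and $2j+|\beta|\le N+1$,
\begin{equation}\label{rem}
\Big|\p_T^j\p_\z^\beta\Big(a_\alpha-\sum_{i\le n}a_{\alpha,i}\Big)(T,\z)\Big|\le CM\omega\,T^{-j}h^{n-|\beta|}\big(1+|\z|/h\big)^{N+1}.
\end{equation}
Here $\omega=h$ in (S). In (P), $\omega=\omega(T)\ge h$ is bounded and nondecreasing, with $\omega(0^+)=0$.

Indeed, in (S) the bound \eqref{rem} is Taylor's formula in space. In (P), put $f=\p_T^j\p_\z^\beta a_\alpha$ and $n'=n-2j-|\beta|$. If $n'<0$, it suffices that $f$ is bounded. Otherwise expand $f$ in space to order $n'$, and then expand each $\p_\z^\gamma f(\cdot,0)$ in time. This function has $\lceil(n'-|\gamma|)/2\rceil$ continuous derivatives, so its remainder is $o(T^{(n'-|\gamma|)/2})$.

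Let $\Pc^0_{s,T}$ be the Gaussian evolution generated by $\A_0$. The terms of the price expansion are $u_n(s,\cdot\,;T,k)=\Pc^n_{s,T}\varphi_k$, where
\begin{equation}\label{nested}
\Pc^n_{s,T}=\sum_{i=1}^n\int_s^T\Pc^0_{s,s'}\A_i(s')\Pc^{n-i}_{s',T}\,ds',\qquad1\le n\le N.
\end{equation}
This is Duhamel's formula for the nested Cauchy problems
\begin{equation}\label{cauchy}
(\p_s+\A_0)u_n=-\sum_{i=1}^n\A_iu_{n-i},\qquad u_n|_{s=T}=0 .
\end{equation}
At $(s,z)=(0,0)$ we have $u_0=\ub(\sigma_0;T,0,k)$, where $\sigma_0^2=\frac1T\int_0^Ta_{11,0}\,ds\in[\varepsilon M,M]$. We put $\bar u_N=\sum_{n\le N}u_n$.

Iterating \eqref{nested} gives
\begin{equation}\label{dyson}
\Pc^n_{s,T}=\sum_{\substack{i_1+\dots+i_l=n\\ i_1,\dots,i_l\ge1}}\ \int_{s<s_1<\dots<s_l<T}\Pc^0_{s,s_1}\A_{i_1}(s_1)\Pc^0_{s_1,s_2}\cdots\A_{i_l}(s_l)\Pc^0_{s_l,T}\,ds_1\cdots ds_l .
\end{equation}
Let $\mathbf m$ and $\mathbf C$ be the integrals over $[s,s']$ of the drift and of the diffusion matrix of $\A_0$. The operator $\Pc^0_{s,s'}$ commutes with derivatives, and Gaussian integration by parts gives
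\begin{equation}\label{comm}
\Pc^0_{s,s'}(z_if)=\big(z_i+\mathbf m_i+(\mathbf C\nabla)_i\big)\Pc^0_{s,s'}f .
\end{equation}
Hence $\Pc^0_{s,s'}\A_i(s')=\mathscr G_i(s,s')\Pc^0_{s,s'}$, where $\mathscr G_i$ is a differential operator with polynomial coefficients. The integrand in \eqref{dyson} therefore equals $\mathscr G_{i_1}(s,s_1)\cdots\mathscr G_{i_l}(s,s_l)\Pc^0_{s,T}$. In scheme (S) this is the explicit formula for $u_n$ used in PP.

Let $\Gamma_n(T,\z)$ be the kernel of $\Pc^n_{0,T}$ at $z=0$, so that $u_n(T,k)=\int\varphi_k\Gamma_n\,d\z$. With $\A^*$ the formal adjoint of $\A$, set
\[
\bar\Gamma_N=\sum_{n\le N}\Gamma_n,\qquad R=(\A^*-\p_T)\bar\Gamma_N .
\]

\begin{lemma}\label{lem:Gn}
We have $\bar\Gamma_N(T,\cdot)\to\delta_0$ as $T\to0^+$, and
\begin{align}
|\p_T^j\p_\z^\beta\Gamma_n|&\le C_\beta\,T^{-j}h^{n-|\beta|}g_T,&&j\le q,\label{Gn}\\
|\p_T^j\p_\z^\beta R|&\le C\omega\,T^{-1-j}h^{N-|\beta|}g_T,&&j\le(q-1)^+,\quad2j+|\beta|\le N-1.\label{R}
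\end{align}
\end{lemma}

\begin{proof}
For $s\le T$, the quantities $\mathbf m$ and $\mathbf C$ over $[0,s]$ are $O(h^2)$. So, in the variable $z/h$, the operator $\mathscr G_i(0,s)$ is $T^{-1}h^i$ times an operator whose coefficients are polynomials with bounded coefficients. It follows that $\Gamma_n$ is $h^n\Gamma_0$ times such a polynomial in $\z/h$. This gives the limit, and \eqref{Gn} for $j=0$.

Differentiating \eqref{dyson} in $T$ yields $\p_T\Gamma_n=\sum_{i=0}^n\A_i^*\Gamma_{n-i}$. This gives \eqref{Gn} by induction on $j$. It also gives
\[
R=\sum_{n=0}^N\Big(\A-\sum_{i\le N-n}\A_i\Big)^*\Gamma_n ,
\]
so \eqref{R} follows from \eqref{rem} and \eqref{Gn}.
\end{proof}

\subsection{Implied volatility expansion}

With $(\ub)^{-1}$ denoting the inverse in the volatility variable, set
\begin{equation}\label{sn}
\sigma_n(T,k)=\frac1{n!}\,\p_\nu^n\,(\ub)^{-1}\Big(\sum_{i=0}^N\nu^iu_i(T,k)\Big)\Big|_{\nu=0},\qquad0\le n\le N .
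\end{equation}
We denote the sum $\sum_{n\le N}\sigma_n$ by $\bar\sigma_N$ in scheme (S), where it is the approximation studied in PP, and by $\Pi_N$ in scheme (P). The next lemma is proved in Appendix \ref{app:poly}.

\begin{lemma}\label{lem:poly}
$\Pi_N$ is a polynomial in $(T,k)$.
\end{lemma}

\section{Error estimates for densities and prices}\label{sec:price}

The goal of this section is the following estimate, valid in both schemes.

\begin{theorem}\label{th:price}
For $j\le q$, $l\le m$ and $|k|\le\lambda h<\rho/2$,
\[
|\p_T^j\p_k^lu_n|\le CT^{-j}h^{n+1-l},\qquad|\p_T^j\p_k^l(u-\bar u_N)|\le C\omega\,T^{-j}h^{N+1-l}.
\]
\end{theorem}

\subsection{The local density}

We use the following classical result \citep[Chapter 9, Section 6, Theorem 7]{Friedman}.

\begin{lemma}\label{lem:gauss}
Consider an operator of the form \eqref{A} on $[0,1]\times\R^d$, with diffusion matrix at least $\varepsilon I$. Suppose that its coefficients are Lipschitz in time and have bounded continuous spatial derivatives of orders $0,\dots,N+1$. Let $G(s,z;T,\z)$ be the fundamental solution of the backward equation, and let $\tau=T-s$. For $|\gamma|\le1$ and $|\beta|\le N$, the derivatives below are continuous and satisfy
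\[
|\p_z^\gamma\p_\z^\beta G|\le C\tau^{-\frac{d+|\gamma|+|\beta|}2}e^{-c|\z-z|^2/\tau},\qquad
|\p_z^\gamma(\p_z+\p_\z)^\beta G|\le C\tau^{-\frac{d+|\gamma|}2}e^{-c|\z-z|^2/\tau}.
\]
The constants depend only on $d,N,\varepsilon$ and the bounds on the coefficients.
\end{lemma}

From now on $G$ is the fundamental solution of $\p_s+\A$. If time is measured in units of $T$ and space in units of $h$, the coefficients of $\A$ become $M^{-1}a_{ij}(Ts,hz)$ and $hM^{-1}a_i(Ts,hz)$. These satisfy the hypotheses of Lemma \ref{lem:gauss} uniformly in $M$ and $T$. Scaling back, we get
\begin{align}
|\p_z^\gamma\p_\z^\beta G(s,z;T,\z)|&\le C\big(M(T-s)\big)^{-\frac{|\gamma|+|\beta|}2}g_{T-s}(\z-z),\label{G1}\\
|\p_z^\gamma(\p_z+\p_\z)^\beta G(s,z;T,\z)|&\le Ch^{-|\beta|}\big(M(T-s)\big)^{-\frac{|\gamma|}2}g_{T-s}(\z-z).\label{G2}
\end{align}

\begin{proposition}\label{prop:dens}
The law of $X_T$ has a density $\Gamma(T,\cdot)$ on $Q_\rho$. Put $\Delta=\mathbf 1_{Q_\rho}\Gamma-\bar\Gamma_N$. Off $\p Q_\rho$, the following derivatives exist, are continuous and satisfy
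\begin{equation}\label{Delta}
|\p_T^j\p_\z^\beta\Delta|\le C\omega\,T^{-j}h^{N-|\beta|}g_T,\qquad j\le q,\quad2j+|\beta|\le N .
\end{equation}
\end{proposition}

\begin{proof}
Outside $Q_\rho$ the bound follows from \eqref{Gn}, since there $g_T$ absorbs any power of $h^{-1}$ at the cost of decreasing $c$. So we work in $Q_\rho$.

\emph{Step 1: the identity.} Suppose first that $r<\infty$. Take $\chi\in C_0^\infty(Q_r)$ with $\chi=1$ on $Q_{\delta r}$. For $\phi\in C_0^\infty(Q_\rho)$ let $f(s,z)=\int G(s,z;T,\z)\phi(\z)\,d\z$, so that $(\p_s+\A)f=0$ and $f(T,\cdot)=\phi$. Apply Lemma \ref{lem:dynkin}(i) to $\chi f$, and differentiate $\int\bar\Gamma_N(s,z)f(s,z)\,dz$ in $s$. Working on compact time intervals and passing to the endpoints, we find
\begin{align*}
E\phi(X_T)&=f(0,0)+\int_0^TE\big[([\A,\chi]f)(s,X_s)\big]\,ds,\\
\int\bar\Gamma_N(T,\z)\phi(\z)\,d\z&=f(0,0)-\int_0^T\!\!\int Rf\,dz\,ds .
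\end{align*}
The commutator $[\A,\chi]$ acts in $z$. It is of first order, and its coefficients are $O(M)$ and vanish on $Q_{\delta r}$. Subtracting the two lines shows that $\Gamma$ exists and that, on $Q_\rho$,
\begin{equation}\label{duhamel}
\Delta(T,\z)=\underbrace{\int_0^T\!\!\int R(s,z)G(s,z;T,\z)\,dz\,ds}_{\Delta_1}
+\underbrace{\int_0^TE\big[([\A,\chi]G)(s,X_s;T,\z)\big]\,ds}_{\Delta_2}.
\end{equation}
If $r=\infty$, use cut-offs $\chi(\cdot/n)$ and let $n\to\infty$. This gives \eqref{duhamel} with $\Delta_2=0$.

\emph{Step 2: space derivatives.} Let $|\beta|\le N$. In $\Delta_2$ the two space arguments of $G$ are at distance at least $c$. So \eqref{G1} gives $|\p_\z^\beta\Delta_2|\le Ce^{-c/h^2}$, which is at most $Ch^{N+1}g_T$ on the bounded set $Q_\rho$.

In $\Delta_1$, consider first the range $s\le T/2$, or the whole range if $\beta=0$. Let the derivatives fall on $G$. By \eqref{R} and \eqref{G1}, the contribution is at most
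\[
C\omega\,h^{-|\beta|}g_T\int_0^T(Ms)^{N/2}\frac{ds}s\le C\omega\,h^{N-|\beta|}g_T .
\]
For $s>T/2$ and $\p^\beta=\p^{\beta'}\p_i$, write the $\beta$-derivative of the inner integral as
\[
\p_\z^{\beta'}\int R(s,\z+z')\,(\p_{\z_i}G)(s,\z+z';T,\z)\,dz' .
\]
Each of the $|\beta'|\le N-1$ derivatives either falls on $R$ or acts on $\p_{\z_i}G$ as $\p_z+\p_\z$. Since $\p_{\z_i}=(\p_{z_i}+\p_{\z_i})-\p_{z_i}$, the bounds \eqref{R} and \eqref{G2} show that this expression is at most
\[
C\omega\,T^{-1}h^{N-|\beta'|}\big(M(T-s)\big)^{-1/2}g_T .
\]
Its integral in $s$ is at most $C\omega h^{N-|\beta|}g_T$. This proves \eqref{Delta} for $j=0$, with continuity in $(T,\z)$ by dominated convergence.

\emph{Step 3: time derivatives.} By Lemma \ref{lem:dynkin}(i), $\p_T\Gamma=\A^*\Gamma$ weakly on $Q_\rho$. The right-hand side is continuous by Step 2, so the equation holds classically. Thus
\[
\p_T\Delta=\A^*\Delta+R .
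\]
Apply $\p_T^{j-1}\p_\z^\beta$ to this equation. Then \eqref{Delta} follows by induction on $j$, from \eqref{R}, Assumption \ref{ass:ell} and $Mh^{-2}=T^{-1}$.
\end{proof}

\subsection{The tail and the price}

By the definition of $\Delta$,
\begin{equation}\label{split}
u-\bar u_N=\int\varphi_k\,\Delta\,d\z+W .
\end{equation}
Let $F=\int\varphi_kf\,d\z$, where $f$ is $\Gamma_n$ or $\Delta$. Since $Q_\rho$ is a product set, $\Delta$ has no jump in the variable $\z_1$ for $|\z_1|<\rho$. Hence, for $|k|<\rho$,
\begin{equation}\label{payoff}
\p_kF=-e^k\int_{\z_1>k}f\,d\z,\qquad(\p_k^2-\p_k)F=e^k\int_{\R^{d-1}}f(T,k,\z')\,d\z' .
\end{equation}
In particular, $\p_T^j\p_k^lF$ exists and is continuous for $j\le q$ and $l\le m$.

\begin{lemma}\label{lem:tail}
For $j\le q$, $l\le m$, $|k|<\rho/2$ and every $p\ge2$, we have $|\p_T^j\p_k^lW(T,k)|\le C_pT^{-j}h^p$.
\end{lemma}

\begin{proof}
If $r=\infty$ then $W=0$, so let $r<\infty$.

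\emph{Case $d\ge2$.} Fix $s$ and $z\in Q_{\delta\rho}$, and let $\theta'$ be the exit time from the ball of center $z$ and radius $(1-\delta)\rho/2$. By optional stopping and Lemma \ref{lem:dynkin}(ii),
\[
0\le W(s,z;T,k)\le E_{s,z}[S_T;\theta'\le T]=E_{s,z}[S_{\theta'};\theta'\le T]=O\big((T-s)^n\big)\quad\text{for every }n .
\]
Extend $W(s,z;T,k)$ by zero for $T\le s$. The extension still satisfies \eqref{tail} across $T=s$. To see this, cut off a test function $\psi(T,k)$ in the layer $s<T<s+\ell$. This changes $\iint W\p_T^j\p_k^l\psi$ by $O(\ell^{n-j})$, which tends to zero with $\ell$ if $n>j$.

Now let $\theta$ be the exit time from the ball of center $0$ and radius $\delta\rho/2$. By the Markov property at $\theta$,
\[
W(0,0;T,k)=E\big[W(\theta,X_\theta;T,k);\ \theta<T\big].
\]
So, for every test function $\psi$ supported in $]0,T_1[\times]-\rho,\rho[$,
\[
\Big|\iint W(0,0;T,k)\,\p_T^j\p_k^l\psi\,dT\,dk\Big|\le C\,P(\theta<T_1)\,\|\psi\|_{L^1}\le C_p(MT_1)^{p/2}\|\psi\|_{L^1}.
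\]
The derivative $\p_T^j\p_k^lW(0,0;\cdot,\cdot)$ is continuous, by \eqref{split} and Assumption \ref{ass:tail}. It is therefore bounded by $C_p(MT_1)^{p/2}$ for $T<T_1$. Let $T_1\downarrow T$.

\emph{Case $d=1$.} For $f\in C_0^\infty(D)$, comparing It\^o's formula for the martingale $S$ with Lemma \ref{lem:dynkin}(i) gives $f''(S_s)\big(d\langle S\rangle_s-\bar a_{11}\,ds\big)=0$. Hence $d\langle S\rangle_s=\bar a_{11}\,ds$ while $S_s\in D$.

Take a smooth $\psi$ with $\psi(x)=0$ for $x\le\rho/2$ and $\psi(x)=1$ for $x\ge3\rho/4$. Put $\Phi(x)=\psi(x)(e^x-e^k)$. As a function of the price $e^x$, it is affine on each side of a compact subinterval of $D$. The local martingale in It\^o's formula for $\Phi(X)$ is dominated by $S$ plus a constant, so it is a martingale. Therefore
\[
W(T,k)=E\Phi(X_T)-\int_{Q_\rho}\Phi\,\Gamma(T,x)\,dx
=\int_0^T\!\!\int_{\rho/2}^\rho(\A\Phi)\,\Gamma(s,x)\,dx\,ds-\int_{\rho/2}^\rho\Phi\,\Gamma(T,x)\,dx .
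\]
For $\rho/2\le x<\rho$, the bounds \eqref{Gn} and \eqref{Delta} give $|\p_s^j\Gamma(s,x)|\le C_ps^{-j}(Ms)^{p/2}$. The claim follows by differentiating the last formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:price}]
For $|k|\le\lambda h$ we have $\varphi_k\le(|\z_1|+\lambda h)e^{\z_1}$, and so
\[
\int\varphi_k\,g_T\,d\z\le Ch,\qquad\int g_T\,d\z\le C,\qquad\int g_T(k,\z')\,d\z'\le Ch^{-1}.
\]
Together with \eqref{payoff}, these inequalities turn \eqref{Gn} into the bound for $u_n$. In the same way they turn \eqref{Delta} into the stated bound for the first term of \eqref{split}. The second term is covered by Lemma \ref{lem:tail} with $p=N+2$.
\end{proof}

\section{Error estimates and Taylor formula for the implied volatility}\label{sec:iv}

We state the results for a general initial point $(t,z_0)$. Part (i) below is Theorem 5.1 of PP, and the corollary is their Corollary 5.2.

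\begin{theorem}\label{th:main}
Let Assumptions \ref{ass:diff}, \ref{ass:ell} and \ref{ass:tail} hold. Let $\lambda>0$ and $2q+m\le\hat N$.
\begin{itemize}
\item[(i)] If $q\ge2$, suppose also \eqref{H}. There are $C,\tau_0>0$ as in Notation \ref{not}, in particular independent of $M$ and $t$, such that
\[
\big|\p_T^q\p_k^m(\sigma-\bar\sigma_N)(t,z_0;T,k)\big|\le CM^{q+\frac12}\big(M(T-t)\big)^{\frac{N-m-2q+1}2}
\]
whenever $0\le t<T<T_0$, $T-t\le\tau_0$ and $|k-x_0|\le\lambda\sqrt{M(T-t)}$.
\item[(ii)] Without \eqref{H}, for each $t\in[0,T_0[$ the polynomial $\Pi_N$ satisfies
\[
\p_T^q\p_k^m(\sigma-\Pi_N)(t,z_0;T,k)=o\big((T-t)^{\frac{N-m-2q}2}\big)\qquad\text{as }T\to t^+,
\]
uniformly for $|k-x_0|\le\lambda\sqrt{M(T-t)}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let Assumptions \ref{ass:diff}, \ref{ass:ell} and \ref{ass:tail} hold with $\hat N=N$. Fix $t\in[0,T_0[$ and $\lambda>0$, and let $(T,k)\to(t,x_0)$ with $|k-x_0|\le\lambda\sqrt{T-t}$. Then, for $2q+m\le N$,
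\[
\p_T^q\p_k^m\sigma(t,z_0;T,k)\longrightarrow c_{q,m}:=\p_T^q\p_k^m\Pi_N\big|_{(T,k)=(t,x_0)},
\]
and the Taylor formula \eqref{intro2} holds at $x=x_0$. The same formula holds with $\bar\sigma_N$ in place of $\sigma$. Moreover, $\p_T^q\p_k^m\bar\sigma_N\to c_{q,m}$ if $q\le1$ or \eqref{H} holds.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} with $\lambda/\sqrt M$ in place of $\lambda$. Part (ii) and Lemma \ref{lem:poly} give the limits. With $q=m=0$ they also give \eqref{intro2}, because the monomials $(T-t)^q(k-x_0)^m$ with $2q+m>N$ are $O((T-t)^{(N+1)/2})$ in the parabola. The statements about $\bar\sigma_N$ then follow from part (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We return to Notation \ref{not} and treat both schemes together. Fix $T$, and hence $h$. Write the maturity as $Ts$, the log-strike as $h\kappa$ and the volatility as $\sqrt M\varsigma$. With $n_w$ the centered normal density of variance $w$,
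\[
\frac1h\,\ub(\sqrt M\varsigma;Ts,0,h\kappa)=b(h,s,\kappa,\varsigma):=e^{h\kappa}\int_0^\infty\frac{e^{h\xi}-1}h\;n_{\varsigma^2s}\Big(\xi+\kappa+\frac{h\varsigma^2s}2\Big)d\xi .
\]
The function $b$ is smooth for $s,\varsigma>0$ and all real $h,\kappa$, \emph{including $h=0$}. The formula for the Vega gives
\[
\p_\varsigma b=\sqrt s\;n_1\Big(\frac{h\varsigma\sqrt s}2-\frac\kappa{\varsigma\sqrt s}\Big)>0 .
\]
So the inverse $\varsigma=\Psi(h,s,\kappa,U)$ of $\varsigma\mapsto b$ is smooth on its open domain. Each of its derivatives is bounded on the compact set
\[
K=\big\{0\le h\le1,\ s=1,\ |\kappa|\le\lambda,\ b(h,1,\kappa,\tfrac12\sqrt\varepsilon)\le U\le b(h,1,\kappa,2)\big\},
\]
which depends only on $\varepsilon$ and $\lambda$.

Let $\|\cdot\|$ be the maximum of the derivatives $|\p_s^j\p_\kappa^l\,\cdot\,|$ with $j\le q$ and $l\le m$, taken over $s=1$ and $|\kappa|\le\lambda$. Put
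\[
U=h^{-1}u(Ts,h\kappa),\qquad U_n=h^{-n-1}u_n(Ts,h\kappa),\qquad U^\nu=\sum_{n=0}^N\nu^nU_n .
\]
For $T\le\tau_0$, Theorem \ref{th:price} says exactly that
\begin{equation}\label{scaled}
\|U_n\|\le C,\qquad\|U-U^h\|\le C\omega h^N .
\end{equation}
At $s=1$ we have $U_0=b(h,1,\kappa,\sigma_0/\sqrt M)$, with $\sigma_0/\sqrt M\in[\sqrt\varepsilon,1]$. Thus $U_0$ is at distance at least $c$ from the ends of the $U$-interval in the definition of $K$. After decreasing $\tau_0$, we have $h\le1$, and that interval contains $U$ and all $U^\nu$ with $0\le\nu\le h$.

Set $J(\nu)=\Psi(h,s,\kappa,U^\nu)$. By \eqref{sn}, $\sigma_n=\sqrt M\,h^nJ^{(n)}(0)/n!$. Also $\sigma=\sqrt M\,\Psi(h,s,\kappa,U)$. Taylor's formula therefore gives
\[
\frac1{\sqrt M}\Big(\sigma-\sum_{n=0}^N\sigma_n\Big)
=(U-U^h)\int_0^1\p_U\Psi\big(h,s,\kappa,U^h+\vartheta(U-U^h)\big)\,d\vartheta
+\int_0^h\frac{(h-\nu)^N}{N!}J^{(N+1)}(\nu)\,d\nu .
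\]
By \eqref{scaled} and the chain rule, the first integrand and $J^{(N+1)}(\nu)$ are bounded in $\|\cdot\|$. So the right-hand side has norm at most $C\omega h^N$. In the original variables,
\[
\Big|\p_T^q\p_k^m\Big(\sigma-\sum_{n=0}^N\sigma_n\Big)\Big|\le C\sqrt M\,\omega\,T^{-q}h^{N-m}=CM^{q+\frac12}\,\omega\,h^{N-m-2q}.
\]
In scheme (S) we have $\omega=h$, which gives (i). In scheme (P) we have $\omega\to0$, which gives (ii).
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:poly}}\label{app:poly}

We work in scheme (P) and regard $T,k$ as parameters. Put $\tau=T-s$ and $\xi=x-k$. Let $B(x,w)$ be the Black--Scholes price with total variance $w$. Then
\[
B_w=\frac{B_{xx}-B_x}2=\frac{e^{k-(\xi-w/2)^2/(2w)}}{2\sqrt{2\pi w}},\qquad
\frac{B_{xw}}{B_w}=\frac12-\frac\xi w,\qquad
\frac{B_{ww}}{B_w}=\frac{\xi^2}{2w^2}-\frac1{2w}-\frac18 .
\]
Let $\A^\nu=\sum_{n\le N}\nu^n\A_n$, and let $a^\nu$ be its diffusion matrix. The first drift coefficient of $\A^\nu$ is $-\frac12a^\nu_{11}$. For a positive function $v(s,z)$, the chain rule gives $(\p_s+\A^\nu)B(x,\tau v)=B_w\,\mathscr Q(v)$, where
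\[
\mathscr Q(v)=a_{11}^\nu-v+\tau(\p_s+\A^\nu)v+\Big(\frac\tau2-\frac\xi v\Big)(a^\nu\nabla v)_1
+\Big(\frac{\xi^2}{4v^2}-\frac\tau{4v}-\frac{\tau^2}{16}\Big)\langle a^\nu\nabla v,\nabla v\rangle .
\]
We look for $v=\sum_{n\le N}\nu^nv_n$ with $\mathscr Q(v)=O(\nu^{N+1})$, where $v_0=a_{11}^0$ is a positive constant and each $v_n$ is a polynomial in $(\tau,\xi,y,T,k)$.

For $n\ge1$, the coefficient of $\nu^n$ in $\mathscr Q(v)$ is $F_n-\Lambda v_n$. Here $F_n$ is a polynomial determined by $v_0,\dots,v_{n-1}$, and
\[
\Lambda=\big(1+\tau\p_\tau+\xi\p_\xi\big)+\Big(\frac\xi{v_0}\sum_{j\ge2}a^0_{1j}\p_j-\tau\A_0-\frac\tau2\sum_{j\ge1}a^0_{1j}\p_j\Big).
\]
The first bracket is diagonal on monomials, with eigenvalues at least $1$. The second strictly lowers the weight $\deg_\xi+2\deg_y$. So $\Lambda$ is invertible on polynomials, and we can take $v_n=\Lambda^{-1}F_n$.

Let $\hat u_n$ be the coefficient of $\nu^n$ in $B(x,\tau v)$. Then $\hat u_0=u_0$, and by construction the $\hat u_n$ satisfy the equations in \eqref{cauchy}. For $n\ge1$, $\hat u_n$ is a sum of polynomials multiplied by $\tau^l\p_w^lB(x,\tau v_0)$ with $l\ge1$. By the formula for $B_w$, these factors are $O(\sqrt\tau)$ uniformly in $x$. Hence $\Pc^0_{s,s'}\hat u_n(s')\to0$ as $s'\to T$. Integrating the $s'$-derivative of this quantity gives
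\[
\hat u_n(s)=\sum_{i=1}^n\int_s^T\Pc^0_{s,s'}\A_i(s')\hat u_{n-i}(s')\,ds' .
\]
This is the recursion \eqref{nested}, so $\hat u_n=u_n$ by induction. By \eqref{sn}, $\sigma_n$ is then the coefficient of $\nu^n$ in $\sqrt v$ at $(s,z)=(0,0)$. Since $v_0$ is a positive constant, this coefficient is a polynomial in $(T,k)$.\qed

\section{On condition (H)}\label{app:ex}

Condition \eqref{H} is used implicitly in Appendix A of PP, where the spatial Taylor remainder of $a_{11}$ is differentiated $q-1$ times in $T$. The following example shows that it cannot simply be dropped from Theorem \ref{th:main}(i).

Take $d=1$, $N=\hat N=4$, $r=\infty$, $M=1$, $z_0=0$ and $t_1\in]0,T_0[$. Consider the local volatility model with
\[
a_{11}(s,x)=\tfrac12+c\,\chi(x)\,x^4\big((s-t_1)^2+x^4\big)^{3/8},
\]
where $\chi\ge0$ is a smooth cut-off equal to $1$ near $0$ and $c>0$ is small. Near $(t_1,0)$ the perturbation is parabolically homogeneous of degree $11/2$, and elsewhere it is smooth. So the standing assumptions hold.

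In scheme (S), $\A_1=\A_2=\A_3=0$ and $\A_4=\frac c2|s-t_1|^{3/4}x^4(\p_x^2-\p_x)$. For any initial time $t<t_1$, we therefore have $\bar\sigma_4=\sigma_0+u_4/\p_\sigma\ub(\sigma_0)$, with
\[
u_4=\frac c2\int_t^T|s-t_1|^{3/4}L(s,T,k)\,ds,\qquad
L=\Pc^0_{t,s}\big[x^4(\p_x^2-\p_x)\Pc^0_{s,T}\varphi_k\big](0).
\]
By \eqref{comm}, $L$ is smooth up to $s=T$, where it equals $k^4e^k$ times a Gaussian density. For $k\ne0$, the derivative $\p_T^2\bar\sigma_4$ thus fails to exist at $T=t_1$ and is unbounded nearby. On the other hand, $\sigma$ is twice continuously differentiable in $T$, by Proposition \ref{prop:dens} in scheme (P). Since $t$ can be arbitrarily close to $t_1$ and $k$ to $0$, the bound in Theorem \ref{th:main}(i) fails for $(q,m)=(2,0)$, whatever $C$ and $\tau_0$ are. Part (ii) and Corollary \ref{cor} still apply to this model.

\end{document}
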